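\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm,enumitem,parskip,hyperref}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cX}{\mathcal{X}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\title{\bfseries Grid entropy for self-avoiding walks --- existence of the quenched connective constant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the number of $n$-step self-avoiding walks on the infinite cluster of bond percolation on $\bZ^D$ has an almost sure exponential growth rate, for every $D\ge2$ and every $p>p_c$. This quenched connective constant was introduced by Lacoin as a limit superior, and the existence of the limit was left open. We also show that it is continuous in $p$ and that it is the zero temperature limit of the model with soft obstacles. These results come from a theory of grid entropy for self-avoiding walks. Answering a question of Gatea, we show that this entropy is a directed norm with negative sign and is the negative convex conjugate of the Gibbs Free Energy, even though self-avoiding walks cannot be concatenated. The same function gives a quenched Large Deviation Principle for the endpoint and the empirical measure on every supercritical cluster.
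\end{abstract}

\tableofcontents

\section{Introduction}

How many paths in a random environment see a prescribed distribution of weights? For directed paths the answer is given by an entropy which Rassoul-Agha and Sepp\"al\"ainen \cite{RS} obtained as a large deviation rate function. Gatea \cite{Gatea} rebuilt it as a critical exponent, called it grid entropy, and related it to the limiting empirical measures of Bates \cite{Bates}. His construction rests on the fact that two directed paths can always be joined end to end. In \cite[Section 6]{Gatea} he points out that this fails for self-avoiding walks, and asks whether the theory, in particular the directed norm property, survives.

Behind this question stands an older one. The number of $n$-step self-avoiding walks on $\bZ^D$ is submultiplicative, so its $n$-th root converges to the connective constant \cite{HM}. On a percolation cluster this argument breaks down, because the second half of a walk starts in an environment selected by the first half. Lacoin \cite{Lacoin1} showed that the \emph{limit superior} of the $n$-th root is deterministic and took this as the definition of the quenched connective constant, leaving open whether the limit exists. He proved that it is smaller than its annealed counterpart when $D=2$ and $p<1$, and for a range of $p$ in high dimension \cite{Lacoin2}. Chino and Sakai \cite{CS} study the corresponding critical point for random conductances.

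Two neighbouring problems have been solved. In \emph{oriented} percolation, Garet, Gou\'er\'e and Marchand \cite{GGM} proved that the number of open paths has a growth rate, and Fukushima and Junk \cite{FJ} identified it as a zero temperature limit and proved its continuity. For self-avoiding walks without obstacles, Gandolfi and Kesten \cite{GK}, building on \cite{CGGK}, proved a law of large numbers for the \emph{largest weight} of a walk. Our problem combines the difficulties of both. Closing one edge can destroy every walk, so the logarithm of the count does not have bounded differences. And a walk may be densely packed, so a detour around a closed edge can collide with a distant part of the same walk.

We answer both questions. Here is the setting. Let $D\ge2$, let $|\cdot|$ be the 1-norm, and give the edges of $\bZ^D$ i.i.d.\ labels $U_e$ whose law is the Lebesgue measure $\Lambda$ on $[0,1]$. A \emph{path} takes nearest-neighbour steps in any direction, and a \emph{walk} is a self-avoiding path. Given a Borel set $O\subseteq[0,1]$, an edge is \emph{open} if $U_e\in O$. We call $O$ \emph{supercritical} if $\Lambda(O)>p_c=p_c(\bZ^D)$, and then write $\cC_\infty$ for the infinite open cluster. Let $\cW_n(x)$ be the set of $n$-step walks from $x$, and let $\cW_n^O(x)$ consist of the open ones.

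\begin{maintheorem}\label{A}
Let $p\in(p_c,1]$ and $O=[0,p]$. There is a deterministic $\kappa(p)\ge1$ with the following properties.
\begin{enumerate}[label=(\roman*)]
\item Almost surely,
\[ \lim_{n\to\infty}\big(\#\cW_n^O(x)\big)^{1/n}=\kappa(p)\quad\text{for every }x\in\cC_\infty. \]
\item Almost surely,
\[ \log\kappa(p)=\lim_{\beta\to\infty}\lim_{n\to\infty}\frac1n\log\sum_{\pi\in\cW_n(\vec0)}e^{-\beta\,\#\{\text{closed edges of }\pi\}}. \]
\item The function $\kappa$ is continuous and strictly increasing on $(p_c,1]$.
\end{enumerate}
\end{maintheorem}

We obtain $\log\kappa(p)$ as a maximum of grid entropy. Let $\cM_1$ be the set of probability measures on $[0,1]$ with the L\'evy--Prokhorov metric $\rho$. Put
\[ \cX:=\{q\in\bR^D:|q|\le1\}\times\cM_1,\qquad \cX_O:=\{(q,\nu)\in\cX:\nu(O)=1\}. \]
The space $\cX$ is compact for the sum of the two metrics. To an $n$-step walk $\pi$ we attach
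\[ \mu_\pi:=\sum_{e\in\pi}\delta_{U_e},\qquad Y(\pi):=\Big(\frac{\pi_n-\pi_0}n,\frac1n\mu_\pi\Big)\in\cX. \]
Let $N_n(q,\nu,\epsilon)$ count the $\pi\in\cW_n(\vec0)$ for which $Y(\pi)$ is at distance less than $\epsilon$ from $(q,\nu)$. The \emph{self-avoiding grid entropy} $\|(q,\nu)\|$ is the supremum of those $a\ge0$ such that
\begin{equation}\label{def}
\text{for every }\epsilon>0,\quad P\big(N_n(q,\nu,\epsilon)\ge e^{(a-\epsilon)n}\big)\ge e^{-\epsilon n}\ \text{ for infinitely many }n,
\end{equation}
with $\sup\emptyset=-\infty$. We extend it by $\|(tq,t\nu)\|:=t\|(q,\nu)\|$ for $t>0$ and $\|(\vec0,0)\|:=0$, and give it the value $-\infty$ on all other pairs.

Condition \eqref{def} asks for very little. The walks need only exist at some scales and with subexponentially small probability, and nothing requires them to be open. The next theorem says that they then exist at all large scales, almost surely, and inside the infinite cluster whenever $\nu(O)=1$.

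\begin{maintheorem}\label{B}
\begin{enumerate}[label=(\roman*)]
\item[]
\item Grid entropy is upper semicontinuous and concave on $\cX$. It is a directed norm with negative sign:
\[ \|(q,\nu)\|+\|(q',\nu')\|\le\|(q+q',\nu+\nu')\|. \]
\item Let $O$ be supercritical. Almost surely, for all $x\in\cC_\infty$, all closed $F\subseteq\cX$ and all open $G\subseteq\cX$,
\begin{align*}
\limsup_{n\to\infty}\frac1n\log\#\{\pi\in\cW_n^O(x):Y(\pi)\in F\}&\le\sup_{F\cap\cX_O}\|(q,\nu)\|,\\
\liminf_{n\to\infty}\frac1n\log\#\{\pi\in\cW_n^O(x):Y(\pi)\in G\}&\ge\sup_{G\cap\cX_O}\|(q,\nu)\|.
\end{align*}
\item Let $q\ne\vec0$ and let $\nu$ be a nonzero finite non-negative measure. Then $\|(q,\nu)\|$ is the critical exponent proposed in \cite{Gatea}:
\[ \|(q,\nu)\|=\sup\Big\{\alpha\ge0:\lim_{n\to\infty}\min_{\pi:\vec0\to\lfloor nq\rfloor}^{\lfloor e^{\alpha n}\rfloor}\rho\Big(\frac1n\mu_\pi,\nu\Big)=0\ \text{a.s.}\Big\}. \]
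Here $\min^j$ is the $j$-th smallest value over walks of any length.
\end{enumerate}
\end{maintheorem}

\begin{remark}
The total mass of $\nu$ records the length of the walk. In contrast with the directed model, it may exceed $|q|$.
\end{remark}

For bounded measurable $\tau:[0,1]\to\bR$, write $\langle\tau,\nu\rangle=\int\tau\,d\nu$ and $T(\pi)=\langle\tau,\mu_\pi\rangle$. Let $\cR\subseteq\cX$ be the set where grid entropy is finite.

\begin{maintheorem}\label{C}
Let $O$ be supercritical, let $\tau$ be bounded and measurable, and let $\beta\ge0$ and $\lambda\in\bR^D$. Almost surely, for all $x\in\cC_\infty$,
\begin{align*}
\lim_{n\to\infty}\frac1n\log\sum_{\pi\in\cW_n^O(x)}e^{\beta T(\pi)+\lambda\cdot(\pi_n-x)}&=\max_{\cX_O}\big[\beta\langle\tau,\nu\rangle+\lambda\cdot q+\|(q,\nu)\|\big],\\
\lim_{n\to\infty}\frac1n\max_{\pi\in\cW_n^O(x)}T(\pi)&=\max_{\cR\cap\cX_O}\langle\tau,\nu\rangle.
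\end{align*}
Let $G^\beta(\tau,\lambda)$ be the first limit when $O=[0,1]$, the Gibbs Free Energy. For $\beta>0$ and $(q,\nu)\in\cX$,
\[ \|(q,\nu)\|=-\sup_{\tau,\lambda}\big[\beta\langle\tau,\nu\rangle+\lambda\cdot q-G^\beta(\tau,\lambda)\big]. \]
\end{maintheorem}

Section \ref{s2} collects the upper bounds and the facts we need about percolation. Section \ref{s3} is the heart of the paper, where the open walks are constructed. Section \ref{s4} deduces Theorem \ref{B}, and Section \ref{s5} proves Theorems \ref{C} and \ref{A}. We finish with some questions that remain open.

\section{Preliminaries}\label{s2}

\subsection{Empirical Measures and Upper Bounds}

Along walks, weak convergence controls measurable test functions. This observation is due to Bates \cite[Lemma 6.15]{Bates}. We need a quantitative form.

\begin{lemma}\label{labels}
Let $f$ be bounded and measurable, $\nu\in\cM_1$ and $\gamma>0$. There is $\epsilon>0$ such that, with probability at least $1-e^{-n}$, every $\pi\in\cW_n(\vec0)$ with $\rho(\frac1n\mu_\pi,\nu)<\epsilon$ satisfies $|\langle f,\frac1n\mu_\pi\rangle-\langle f,\nu\rangle|\le\gamma$.
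\end{lemma}

\begin{proof}
Assume $|f|\le1$ and let $0<\zeta\le\gamma/8$. By Lusin's Theorem there is a continuous $g$ with $|g|\le1$ such that $B=\{f\ne g\}$ has $(\Lambda+\nu)(B)\le\zeta$. The probability that some walk has at least $\gamma n/8$ labels in $B$ is at most $(4D)^n\zeta^{\gamma n/8}$, which is at most $e^{-n}$ for small $\zeta$. Off this event, replacing $f$ by $g$ costs at most $\gamma/2$. Now choose $\epsilon$ using the continuity of $\langle g,\cdot\rangle$.
\end{proof}

\begin{lemma}\label{upper}
\begin{enumerate}[label=(\roman*)]
\item[]
\item Grid entropy is upper semicontinuous, $\cR$ is compact, and on $\cR$ condition \eqref{def} holds with $a=\|(q,\nu)\|$.
\item For bounded measurable $f$, the map $(q,\nu)\mapsto\langle f,\nu\rangle$ is continuous on $\cR$. In particular $\cR\cap\cX_O$ is compact.
\item If $F\subseteq\cX$ is closed and the real number $a$ exceeds $\sup_{F\cap\cX_O}\|\cdot\|$, then
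\[ P\big(\#\{\pi\in\cW_n^O(\vec0):Y(\pi)\in F\}>e^{an}\big) \]
is exponentially small in $n$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The triples $(q,\nu,a)$ satisfying \eqref{def} form a closed subset of $\cX\times[0,\log2D]$.

(ii) On $\cR$ we have $EN_n(q,\nu,\epsilon)\ge e^{-\epsilon n}$ infinitely often. As in \cite{Bates,Gatea}, Sanov's Theorem then gives $D_{KL}(\nu\|\Lambda)\le\log2D$. So these measures have uniformly integrable densities, and Lusin's Theorem approximates $\langle f,\cdot\rangle$ uniformly on $\cR$ by continuous maps.

(iii) Pick $a'$ strictly between the supremum and $a$. Every $(q,\nu)\in F$ has a neighbourhood containing $Y(\pi)$ for at most $e^{a'n}$ open walks, except with exponentially small probability. If $\nu(O)<1$ this follows from Lemma \ref{labels} with $f=\mathbf 1_O$. If $(q,\nu)\notin\cR$ it follows from the failure of \eqref{def} at $0$. In the remaining case it follows from the failure of \eqref{def} at $a'$. Cover $F$ by finitely many such neighbourhoods.
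\end{proof}

\subsection{Supercritical Percolation}

Fix a supercritical $O$ and let $p=\Lambda(O)$. In this subsection the positive constants $c,C$ depend only on $D$ and $p$. Let $d$ be the graph distance along open edges. For $x\in\bR^D$ let $[x]$ be the closest point of $\cC_\infty$, with ties broken by a translation-invariant rule. We use three classical estimates:
\begin{gather*}
P(\text{the cluster of $\vec0$ is finite and has diameter}\ge b)\le Ce^{-cb},\\
P(|[x]-x|>b)\le Ce^{-cb},\qquad P(C|z|<d(\vec0,z)<\infty)\le Ce^{-c|z|}.
\end{gather*}
The first two are standard consequences of the Grimmett--Marstrand Theorem, or of duality when $D=2$; see \cite[Chapters 7, 8, 11]{Grimmett}. The third is the theorem of Antal and Pisztora \cite[Theorem 1.1]{AP}. They imply that for $b\ge\max(1,|x-y|)$,
\begin{equation}\label{chem}
P\big(|[x]-x|>b\ \text{ or }\ d([x],[y])>Cb\big)\le Ce^{-cb}.
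\end{equation}
Indeed, take $z$ with $|z-x|=10b$, pass from $[x]$ to $[y]$ through $[z]$, and sum over the polynomially many likely positions of these three points.

Let $b=\log^2n$. A union bound gives an event $\cG_n$, of probability at least $1-n^{-10}$ for large $n$, on which the following hold inside $[-n^2,n^2]^D$.
\begin{itemize}
\item Every open path of diameter at least $b$ lies in $\cC_\infty$.
\item Every curve of length $L$ between two points of $\cC_\infty$ can be \emph{shadowed}: some open path with the same endpoints has at most $C(L+b)$ steps and stays within $Cb$ of the curve.
\end{itemize}
For the second property, apply \eqref{chem} to lattice points spaced about $b/2$ apart along the curve.

We also need to escape from a prescribed vertex. A \emph{ray} is an infinite walk $\Gamma$ that either repeats one step or alternates between two perpendicular steps. Its \emph{horn} is the connected set $\bigcup_{s\ge0}\{z\in\bZ^D:|z-\Gamma_s|\le s/10\}$.

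\begin{lemma}\label{horn}
With probability at least $c$, the horn of $\Gamma$ contains an infinite open path from $\Gamma_0$ which, for every $s\ge1$, reaches distance $s$ from $\Gamma_0$ within $Cs$ steps.
\end{lemma}

\begin{proof}
Join $[\Gamma_{i^2}]$ to $[\Gamma_{(i+1)^2}]$ by a shortest open path. By \eqref{chem} and the Borel--Cantelli Lemma, for all large $i$ this path has $O(i)$ steps and stays within $O(i)$ of $\Gamma_{i^2}$, hence in the horn. So for some deterministic vertex $w$ of the horn and some $C$, a path of the required kind starts from $w$ with positive probability. This event is increasing. By the Harris inequality we may also require a fixed path from $\Gamma_0$ to $w$ in the horn to be open. There are finitely many rays up to translation.
\end{proof}

\subsection{Gluing Walks}

Let $\cB_1,\dots,\cB_k$ be sets of open walks, where the walks in $\cB_i$ have a common length $\ell_i$ and common endpoints. Fix integers $m_i<\ell_i/2$. The first $m_i$ steps of a walk in $\cB_i$ form its \emph{head}, the last $m_i$ its \emph{tail}, and the others its \emph{body}. Let $\sigma_0,\dots,\sigma_k$ be open paths such that, for $\pi^i\in\cB_i$, the concatenation $\sigma_0\pi^1\sigma_1\cdots\pi^k\sigma_k$ is a path, of length $L$ say. The $k+1$ stretches before, between and after the bodies are the \emph{junctions}.

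\begin{lemma}\label{glue}
Suppose that for every choice of the $\pi^i$ the bodies and junctions are pairwise disjoint, apart from the endpoint shared by consecutive ones. Then erasing the loops in each junction produces at least
\[ \binom Lk^{-1}\prod_{i=1}^k(2D)^{-2m_i}\,\#\cB_i \]
different open walks.
\end{lemma}

\begin{proof}
Each result is self-avoiding. It determines $(\pi^1,\dots,\pi^k)$ once we are told the $k$ times at which the bodies begin and the steps of all heads and tails.
\end{proof}

\section{From Grid Entropy to Open Walks}\label{s3}

\subsection{The Plan}

Throughout this section we fix a supercritical $O$ and a partition of $[0,1]$ into finitely many Borel sets, called \emph{colours}, such that $O$ is a union of colours. Let $\omega$ record the colours of all the edges. For a path $\pi$, let $\Phi(\pi)$ be the vector listing its displacement and its number of steps of each colour. Unless we say otherwise, constants depend only on $D$, $O$ and the colours.

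We first look at the walks in \eqref{def} from a uniformly chosen step and pass to a stationary limit. In the limit the closed edges have disappeared, and the Ergodic Theorem separates the walk into phases, each with a velocity and an entropy.

A phase with nonzero velocity crosses thin slabs one after another. This restores enough independence for a concentration inequality. A phase with zero velocity may be arbitrarily tangled, and we make no attempt to repair it. We extract single excursions into cubes, which are much longer than the cubes are wide, and we prove that such excursions occur with probability bounded below. They can then be collected at negligible cost. Finally we lay the phases along the sides of a simple polygon.

\subsection{The Stationary Limit}

Let $h\ge0$ be an integer. The \emph{$h$-signature} of a walk consists of its endpoints, its number of steps of each colour, its bounding box, and the first and last times at which it is within distance $h$ of each face of that box. Time is counted from the start of the walk. Let $\cB_h(\sigma)$ be the set of walks with the same $h$-signature as $\sigma$. If $\sigma$ is open then so are all of these. For a given $h$, the $\ell$-step walks from a given vertex have at most $(2\ell+1)^C$ signatures.

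\begin{definition}
Let $Q$ be a law for a colouring $\omega$, a path $(\pi_t)_{t\in\bZ}$ with $\pi_0=\vec0$, and integrable variables $j_t\ge0$, $t\in\bZ$. We call $Q$ \emph{admissible} if the following hold for some constant $C$.
\begin{enumerate}[label=(Q\arabic*)]
\item $Q$ is invariant under shifting time by one and translating space by $-\pi_1$, and $\pi$ is $Q$-a.s.\ an open walk.
\item For all $\ell\ge1$, $h\ge0$ and $s>0$,
\[ Q\big(j_1+\dots+j_\ell>\log\#\cB_h(\pi[0,\ell])+s\big)\le(2\ell+1)^Ce^{-s}. \]
\item If $A$ is determined by the colours in $[-M,M]^D$, where $M\ge1$, then
\[ Q(A)\le CM^DP(A)^{1/D}. \]
\end{enumerate}
The \emph{mean} of $Q$ is $(E^Q\Phi(\pi[0,1]),E^Qj_1)$.
\end{definition}

\begin{remark}
A mixture of two admissible laws is admissible. This is where concavity will come from.
\end{remark}

\begin{lemma}\label{limit}
Let $(q,\nu)\in\cR\cap\cX_O$ and let $z$ list the $\nu$-masses of the colours. There is an admissible law with mean $((q,z),a)$ for some $a\ge\|(q,\nu)\|$.
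\end{lemma}

\begin{proof}
By Lemma \ref{upper}(i) there are $n_k\to\infty$ and $\epsilon_k\to0$ such that the event
\[ E_k=\{N_{n_k}(q,\nu,\epsilon_k)\ge e^{(\|(q,\nu)\|-\epsilon_k)n_k}\} \]
has probability at least $e^{-\epsilon_kn_k}$. Write $n=n_k$. Note that events of exponentially small probability remain negligible under $P(\cdot\mid E_k)$.

Sample the labels from $P(\cdot\mid E_k)$, and then pick $\pi$ uniformly among the walks counted by $N_n(q,\nu,\epsilon_k)$. Let $e^{-j_t}$ be the conditional probability of the $t$-th step actually taken, given the labels and the earlier steps. Then
\[ j_1+\dots+j_n=\log N_n(q,\nu,\epsilon_k), \]
and $j_t>s$ has probability at most $2De^{-s}$. Recentre space and time at an independent uniform time in $\{0,\dots,n-1\}$, and extend the sequences arbitrarily to $\bZ$. The laws $Q_k$ of the resulting triples $(\omega,\pi,j)$ are tight. Let $Q$ be a subsequential weak limit.

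The law $Q$ is shift-invariant and is carried by self-avoiding paths. Its mean is as stated, by Lemma \ref{labels} and the uniform integrability of $j_1$. Since $\nu(O)=1$, all steps are open. This gives (Q1).

For (Q2), condition under $Q_k$ on the labels, on the chosen time, which we may assume is at most $n-\ell$, and on the walk up to that time. The event says that the next $\ell$ steps form a walk $\sigma$ whose conditional probability is less than $e^{-s}/\#\cB_h(\sigma)$. Each signature therefore contributes at most $e^{-s}$. The event is open, so the bound passes to $Q$.

For (Q3) we count as in the theory of greedy lattice animals \cite{CGGK}. Let $M$ be an integer and $\theta\in(0,1)$. Suppose that some walk in $\cW_n(\vec0)$ has at least $\theta n$ vertices around which the translate of $A$ occurs. Then $r=\lceil\theta n/(2M+1)^D\rceil$ of these vertices are congruent modulo $2M+1$, and the corresponding translates of $A$ are independent. List them in the order visited. Their successive distances, starting from $\vec0$, sum to at most $n$, so there are at most $2^{Dr}\binom{n+Dr}{Dr}\le(4en/r)^{Dr}$ possible lists. The supposition thus has probability at most
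\[ \Big[\big(4e(2M+1)^D/\theta\big)^DP(A)\Big]^r. \]
If $\theta>CM^DP(A)^{1/D}$ with $C$ large, this is exponentially small in $n$. Hence $Q(A)=\lim Q_k(A)\le\theta$.
\end{proof}

The rest of this section proves a converse.

\begin{theorem}\label{realize}
Let $Q$ be admissible with mean $(y,a)$, where $y=(q,z)$, and let $\gamma>0$. With $P$-probability $1-O(n^{-2})$, the following hold for all $x\in\cC_\infty$ with $|x|\le\log n$.
\begin{enumerate}[label=(\roman*)]
\item At least $e^{(a-\gamma)n}$ walks in $\cW_n^O(x)$ satisfy $|\Phi(\pi)-ny|\le\gamma n$.
\item If $q\ne\vec0$ and $x'\in\cC_\infty$ is within $\log n$ of $nq$, then at least $e^{(a-\gamma)n}$ open walks from $x$ to $x'$ satisfy $|\Phi(\pi)-ny|\le\gamma n$.
\end{enumerate}
The implicit constant may depend on $Q$ and $\gamma$.
\end{theorem}

\subsection{Phases, Links and Chains}

Fix an admissible $Q$. By (Q1), (Q2) and the Borel--Cantelli Lemma, $Q$-a.s.\ for all large $M$,
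\begin{equation}\label{bundle}
\log\#\cB_h(\pi[s,t])\ge j_{s+1}+\dots+j_t-\log^2M\qquad(-M\le s<t\le M,\ 0\le h\le M).
\end{equation}
Let $S_0=0$ and $S_t-S_{t-1}=(\Phi(\pi[t-1,t]),j_t)$. By Birkhoff's Theorem, $S_t/t$ converges as $t\to\pm\infty$ to an invariant random vector $Z$. A \emph{phase} is a point $(y,a)$ of the support of the law of $Z$. By \eqref{bundle} every phase has $0\le a\le\log2D$. So the support is compact, and the mean of $Q$ is a finite convex combination of phases.

Fix a phase $(y,a)$ with $y=(q,z)$. Given $\delta>0$ and $m$, call a time $t$ \emph{regular} if
\begin{equation}\label{regular}
|S_{t+s}-S_t-s(y,a)|\le\delta|s|+m\quad\text{for all }s\in\bZ.
\end{equation}
The invariant event $\{|Z-(y,a)|<\delta\}$ has positive probability, and on it time $0$ is a.s.\ regular once $m$ is large. By Birkhoff's Theorem and monotone convergence, on this event the density of regular times tends to $1$ as $m\to\infty$. For each $\delta$ we may therefore fix $m$ so that
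\[ H:=\{0\text{ is regular, and the regular times have density greater than }1-\delta\} \]
has $Q(H)>0$.

\begin{definition}
Let $\eta\in(0,\frac1{10})$, let $n$ be large, and put $h=\lceil\log^3n\rceil$. Let $u\in\{\pm e_1,\dots,\pm e_D\}$. A \emph{slab} is a set $\{i\le u\cdot x\le i'\}$, where $i,i'$ are integers and $i'-i\ge n^{1/(5D^2)}$. Its \emph{entry} and \emph{exit} faces are at the levels $i$ and $i'$. A \emph{link} of length $\ell$ is a set of at least $e^{(a-\eta)\ell}$ open $\ell$-step walks $\sigma$ in a slab such that:
\begin{itemize}
\item they have a common start on the entry face and a common end on the exit face;
\item $|\Phi(\sigma)-\ell y|\le\eta\ell$;
\item $\sigma_t$ is within $h$ of the entry face only if $t<\eta\ell$, and within $h$ of the exit face only if $t>(1-\eta)\ell$.
\end{itemize}
Let $u\cdot q'>0$ and $\epsilon>0$. A \emph{chain} along $q'$ is a sequence of links in disjoint slabs inside $\{0\le u\cdot x\le n\,u\cdot q'\}$, listed in increasing order, whose walks stay within $\epsilon n$ of the segment $[\vec0,nq']$. Its \emph{length} is the sum of the lengths of its links. Its \emph{gap} is the sum of the distances from $\vec0$ to the first start, from each end to the next start, and from the last end to $nq'$.
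\end{definition}

\begin{lemma}\label{chain}
For every phase and every $\eta\in(0,\frac1{10})$ there are $q'$ and $u$, with $|q'-q|\le\eta$ and $u\cdot q'>0$, such that the following holds for every $\epsilon>0$ and all large $n$. With $P$-probability at least $1-n^{-2}$ there is a chain along $q'$ with length within $4\eta n$ of $n$ and gap at most $C\eta n$.
\end{lemma}

\subsection{Phases with Nonzero Velocity}

\begin{proof}[Proof of Lemma \ref{chain} when $q\ne\vec0$]
Take $q'=q$ and any $u$ with $v:=u\cdot q>0$. In this proof $O(\cdot)$ may depend on $q$, and $\delta$ is small in terms of $q,\eta,\epsilon$. Let $r=\lfloor n^{1/3}\rfloor$ and use the slabs
\[ \Sigma_i=\{ir\le u\cdot x\le(i+1)r-1\},\qquad 0\le i<\lfloor nv/r\rfloor. \]
Let $V$ be the maximum of length minus gap over all chains in these slabs, the empty one included, whose links have length at most $(1+\eta)r/v$.

\textit{Claim:} $Q$-a.s.\ on $H$, we have $V\ge(1-\eta)n$ for all large $n$.

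On $H$ we have $u\cdot\pi_t\to\pm\infty$ as $t\to\pm\infty$. Let $t_i^+$ be the first time at which $\pi$ is on the exit face of $\Sigma_i$, and let $t_i^-$ be the last earlier time on its entry face. The intervals $[t_i^-,t_i^+]$ are disjoint and increasing. Since $0$ is regular, they lie within $O(\delta n)$ of $[0,n]$, and during them $\pi$ is within $O(\delta n)$ of $[\vec0,nq]$.

Call $\Sigma_i$ \emph{marked} if it contains $\pi_t$ for a regular $t$. In that case \eqref{regular} shows that every $s$ with $\pi_s\in\Sigma_i$ satisfies $|s-t|=O(r)$ and
\[ s=t+\frac{u\cdot(\pi_s-\pi_t)}v+O(\delta r). \]
So a marked slab is visited at most $(1+O(\delta))r/v$ times, and $t_i^+-t_i^-=(1+O(\delta))r/v$. Visits within $h$ of its entry and exit faces happen within time $O(\delta r)$ of $t_i^-$ and $t_i^+$ respectively. Moreover,
\[ S_{t_i^+}-S_{t_i^-}=(t_i^+-t_i^-)(y,a)+O(\delta r). \]
By \eqref{bundle} with $M=2n$, the set $\cB_h(\pi[t_i^-,t_i^+])$ is a link of the allowed length.

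At least $(1-O(\delta))n$ regular times are spent in the slabs, so at least $(1-O(\delta))nv/r$ slabs are marked. Their links form a chain of length at least $(1-O(\delta))n$. The distance between consecutive links is at most the time $\pi$ spends between them, and $|\pi_n-nq|=O(\delta n)$. Hence the gap is $O(\delta n)$. $\square$ (Claim)

By the Claim, $Q(V\ge(1-\eta)n)\ge Q(H)/2$ for large $n$. By (Q3), the $P$-probability of this event is at least a negative power of $n$.

Deleting a link of length $\ell$ from a chain lowers the length by $\ell$ and raises the gap by at most $\ell$. So changing the colours in one slab changes $V$ by at most $4r/v$. The slabs are independent under $P$, and the bounded differences inequality \cite{McD} gives
\[ P(|V-EV|\ge\eta n)\le2\exp\Big(-\frac{\eta^2vn}{8r}\Big). \]
This is smaller than every power of $n$. It follows that $EV\ge(1-2\eta)n$, and then that $V\ge(1-3\eta)n$ with probability at least $1-n^{-2}$. Every chain under consideration has length at most $(1+\eta)n$. The maximizing chain therefore has length at least $(1-3\eta)n$ and gap at most $4\eta n$.
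\end{proof}

\subsection{Phases with Zero Velocity}

Now let $q=\vec0$. A \emph{cube of level $k$} is a set $B=2^kx+\{0,\dots,2^k-1\}^D$ with $x\in\bZ^D$. Write $R=2^k$ for its side and $3B$ for the concentric cube of side $3R$. Call $B$ \emph{rich} if, for some $\ell\ge R/(2\delta)$, two distinct boundary vertices of $3B$ are joined by at least $e^{(a-2\delta)\ell}$ open $\ell$-step walks $\sigma$ inside $3B$ with $|\Phi(\sigma)-\ell y|\le2\delta\ell$.

A direct use of (Q3) only shows that richness has polynomial probability, which is too rare to be of use. The next lemma upgrades this to a constant. It is essential that the constant does not depend on $\delta$.

\begin{lemma}\label{rich}
There is $c_0=c_0(D)>0$ with the following property. For every $\delta\in(0,\frac12)$ and all large $M=2^K$, there is a level whose side lies in $[M^{1/(2D)},M]$ and whose cubes are rich with $P$-probability at least $c_0$.
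\end{lemma}

\begin{proof}
Let $k_0=\lceil K/(2D)\rceil$ and $\mathcal S=\{\pi_t:0\le t\le M,\ t\text{ regular}\}$. We first show that, $Q$-a.s.\ on $H$ and for all large $M$,
\begin{equation}\label{allrich}
\#\mathcal S\ge M/2,\ \text{ and every cube of level }k\in[k_0,K]\text{ that meets }\mathcal S\text{ is rich.}
\end{equation}
The first assertion holds because $\pi$ is self-avoiding. For the second, let $\pi_t\in B$ with $t\in[0,M]$ regular. Let $[s_1,s_2]\ni t$ be the maximal interval during which $\pi$ stays in $3B$. Its length $\ell$ is at most $(3R)^D$, and $\pi_{s_1},\pi_{s_2}$ are boundary vertices of $3B$. By \eqref{regular},
\[ R\le|\pi_{s_2}-\pi_t|\le\delta\ell+m,\qquad|S_{s_2}-S_{s_1}-\ell(y,a)|\le\delta\ell+2m. \]
Since $R\ge M^{1/(2D)}$, we get $\ell\ge R/(2\delta)$ for large $M$. By \eqref{bundle} with $(4M)^D$ in place of $M$, the set $\cB_0(\pi[s_1,s_2])$ makes $B$ rich. This proves \eqref{allrich}.

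Suppose that, for arbitrarily large $M$, richness has probability less than $c_0$ at every level in $[k_0,K]$. A \emph{$k$-forest} is a nonempty family of cubes of levels $k,\dots,K$ meeting $[-M,M]^D$, which contains the parent of each member of level below $K$. Such a family is specified by its top cubes and by the set of children of each member. So at most $C_0^N$ $k$-forests have $N$ members, where $C_0=C_0(D)$.

Let $A_M$ be the event that, for some $k\in[k_0,K]$, some $k$-forest with $N\ge M^{1/8}$ members contains at least $N/10$ rich cubes of level $k$. Specifying those cubes costs a further factor $2^N$. Among them, a fraction at least $3^{-D}$ have pairwise disjoint triples, and these are rich independently. Define $c_0$ by $2C_0\,c_0^{3^{-D}/10}=\frac12$. Then
\[ P(A_M)\le K\sum_{N\ge M^{1/8}}2^{-N}, \]
and (Q3) gives $Q(A_M)\to0$ along our sequence of $M$. Hence for some arbitrarily large $M$ there is a configuration in which \eqref{allrich} holds and $A_M$ fails.

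In that configuration, let $n_k$ count the cubes of level $k$ that meet $\mathcal S$, and let $N_k=n_k+\dots+n_K$. For each $k\in[k_0,K]$, either $N_k<M^{1/8}$ or $n_k<N_k/10$. In the second case $N_k<\frac{10}9N_{k+1}$. As $N_K\le3^D$, downward induction gives
\[ N_{k_0}\le M^{1/8}(10/9)^K\le M^{1/3}. \]
But $N_{k_0}\ge2^{-Dk_0}\#\mathcal S\ge2^{-D-1}M^{1/2}$. This is a contradiction for large $M$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{chain} when $q=\vec0$]
Take $u=e_1$ and $q'=\eta e_1$. The constants $c,C$ below do not depend on $\delta$, which will be small in terms of them and of $\eta$. Let $M$ be the largest power of two not exceeding $n^{1/(2D)}$, and let $R$ be the side given by Lemma \ref{rich}. Let $B$ be the cube of that side containing $\vec0$, and put $R_1=10DR$.

\textit{Claim:} With probability at least $c$, the box $[-3R_1,3R_1]^D$ contains a link across the slab $\{|e_1\cdot x|\le3R_1\}$ whose length lies between $R/(2\delta)$ and $C\sqrt n$.

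Reveal the colours inside $3B$, and suppose that $B$ is rich. Let $x\ne x'$ be the endpoints of a family of walks that shows this. Choose neighbours $w,w'$ of $x,x'$ outside $3B$. They are distinct. We choose rays $\Gamma,\Gamma'$ from $w,w'$ as follows. If $w-x\ne w'-x'$, each ray repeats its own outward step. Otherwise $w$ and $w'$ differ in a coordinate perpendicular to their common outward step, and each ray alternates that step with a step away from the other ray in this coordinate. In both cases
\[ |\Gamma_s-\Gamma'_t|\ge\max\Big(1,\frac{s+t}2\Big), \]
and $\Gamma_s,\Gamma'_s$ are at distance at least $1+s/2$ from $3B$. So the two horns are disjoint from each other and from $3B$. With conditional probability at least $c$, the edges $xw,x'w'$ are open and both horns contain paths as in Lemma \ref{horn}. Since $P(\cG_n)\to1$, we may also assume $\cG_n$.

Stop these two paths when they leave the Euclidean ball of radius $R_1$. Each has at most $CR$ steps, and its tip is a point of $\cC_\infty$ at distance at least $cR$ from the other horn. Continue from the tips along two curves. While the radius grows linearly to $2R_1$, move the two directions at bounded speed to $-e_1$ and $e_1$ without ever decreasing the angle between them: first make them opposite, then rotate them together. After that, continue radially to radius $4R_1$ and end at the nearest points of $\cC_\infty$, which we may assume are within $\log^2n$.

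Each curve has length at most $CR$. It stays at distance at least $cR$ from $3B$, from the other curve, and from the other stopped path. Since $R\gg\log^2n$, the same is true of open paths shadowing the curves. Stop these on reaching $\{|e_1\cdot x|=3R_1\}$ and erase loops. We obtain two disjoint open walks of length at most $CR$, which join $x$ to the entry face and $x'$ to the exit face and otherwise avoid $3B$. Neither comes within $h$ of the opposite face. Attach them to each walk of the family. As $CR\le2C\delta\ell$ and $\ell\le(3R)^D$, the result is a link of the stated length when $\delta$ is small. $\square$ (Claim)

The event in the Claim depends only on the colours in the box. Place at least $c\eta n/R$ translates of the box along $[\vec0,nq']$, in disjoint slabs. By the binomial tail bound, with probability at least $1-n^{-2}$ a fraction $c$ of them contain links. These links have total length at least $c\eta n/\delta$, which exceeds $n$ for small $\delta$. Keep them in order until their total length first reaches $n$. The resulting chain has length at most $n+C\sqrt n$, stays within $CR=o(n)$ of the segment, and has gap at most $C\eta n$.
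\end{proof}

\subsection{Assembling the Phases}

\begin{proof}[Proof of Theorem \ref{realize}]
Write $(y,a)=\sum_i\alpha_i(y_i,a_i)$ as a finite convex combination of phases with all $\alpha_i>0$. Fix a small $\eta$ and take $q_i',u_i$ from Lemma \ref{chain}. Let $q_*=q$ if $q\ne\vec0$, and $q_*=\eta e_1$ otherwise. The vectors
\[ (1+\eta)\alpha_iq_i',\qquad\pm\eta e_1,\qquad\pm\eta e_2,\qquad q_*-(1+\eta)\sum_i\alpha_iq_i',\qquad-q_* \]
sum to zero. Discard any zero vector. Choose a linear map to $\bR^2$ that kills none of the others and sends $e_1,e_2$ to a basis. Arranged in cyclic order of argument, their images trace the boundary of a nondegenerate convex polygon. Put the original vectors in this cyclic order and remove $-q_*$. What remains is a polygonal arc from $\vec0$ to $q_*$, which is simple because its image is.

In the middle of the side $(1+\eta)\alpha_iq_i'$, mark a translate $I_i$ of $[\vec0,\alpha_iq_i']$. The $I_i$ are disjoint, and the rest of the arc has length at most $C\eta$. Choose $\epsilon$ so small that the $3\epsilon$-neighbourhoods of the $I_i$ are disjoint and each meets only its own side of the arc.

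Dilate the arc by $n$. Apply Lemma \ref{chain} with $\lfloor\alpha_in\rfloor$ in place of $n$, after a lattice translation. With probability $1-O(n^{-2})$, the event $\cG_n$ holds and there is a chain for the $i$-th phase along each $nI_i$. All endpoints of links then lie in $\cC_\infty$.

Join consecutive links of a chain by straight segments. To pass from one chain to the next, go straight to the end of the marked segment, follow the arc to the next marked segment, and go straight to its first link. In the same way join $x$ to the first link and the last link to $x'$. For (i) we take $x'=[nq_*]$, which we may assume is within $\log^2n$ of $nq_*$. Shadow all these curves by open paths $\sigma_0,\dots,\sigma_k$. The number $k$ of links is $O(n^{1-1/(5D^2)})$, so these paths have total length at most $C\eta n$ for large $n$.

Give a link of length $\ell$ a head and a tail of $\lceil\eta\ell\rceil$ steps. We check the hypothesis of Lemma \ref{glue}. Within $2\epsilon n$ of $nI_i$, the curves and the slabs occur in increasing order of $u_i\cdot x$, up to rounding. Shadowing moves a curve by $O(\log^2n)$, which is less than $h$, while each slab is much wider than $h$. So in this region different $\sigma_j$ are disjoint, and each meets at most the tail of the preceding link and the head of the following one. Outside these regions, different $\sigma_j$ follow disjoint closed pieces of a simple arc, and there are no links. Thus the hypothesis holds.

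The logarithm of the number of walks produced by Lemma \ref{glue} is at least
\[ \sum_i\alpha_ia_in-C\eta n-k\log(Cn)\ge(a-C\eta)n. \]
Each of them differs from the union of its chosen link walks in at most $C\eta n$ steps. So it satisfies $|\Phi(\pi)-ny|\le C\eta n$, and in particular its length is within $C\eta n$ of $n$. Taking $\eta$ small proves (ii). For (i), run the construction with $\lceil(1+2C\eta)n\rceil$ in place of $n$ and keep the first $n$ steps. This changes $\Phi$ and the logarithm of the count by $O(\eta n)$.
\end{proof}

\section{Grid Entropy as a Directed Norm}\label{s4}

Suppose that every colour has diameter less than $\gamma$. If the colour masses of two measures differ by at most $\gamma$ in 1-norm, then the measures are within L\'evy--Prokhorov distance $\gamma$. This lets us translate Theorem \ref{realize} back to $\cX$.

\begin{proof}[Proof of Theorem \ref{B}]
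(i) Upper semicontinuity is Lemma \ref{upper}(i). Take two points of $\cR$ and $\alpha\in(0,1)$. Let $O=[0,1]$, choose colours of small diameter, and mix the two laws from Lemma \ref{limit} with weights $\alpha$ and $1-\alpha$. Apply Theorem \ref{realize}(i) to the mixture. Since the colours and $\gamma$ are arbitrary, \eqref{def} holds at the convex combination of the two points, with $a$ equal to the same combination of their entropies. This proves concavity. Together with homogeneity it gives the reverse triangle inequality.

(ii) Fix $(q,\nu)\in\cR\cap\cX_O$ and an open $G$ containing it. Choose colours of small diameter that refine $\{O,O^c\}$. Lemma \ref{limit}, Theorem \ref{realize}(i) and the Borel--Cantelli Lemma show that almost surely, for all $x\in\cC_\infty$, the limit inferior for $G$ is at least $\|(q,\nu)\|$. Apply this to each set of a countable base of $\cX$, and to a sequence of points approaching the supremum on that set. This gives the lower bound for all open sets at once.

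Lemma \ref{upper}(iii) and translation invariance give the upper bound almost surely for all $x$ and for the closure of every set of the base. The function equal to grid entropy on $\cX_O$ and to $-\infty$ elsewhere is upper semicontinuous, by Lemma \ref{upper}(i) and (ii). So the bound extends to all closed $F$ by finite covering.

(iii) Let $t$ be the mass of $\nu$. A walk $\pi:\vec0\to\lfloor nq\rfloor$ with $\rho(\frac1n\mu_\pi,\nu)<\epsilon$ has length within $\epsilon n$ of $tn$. If $|q|>t$, both sides are therefore $-\infty$. Otherwise $Y(\pi)$ is close to $(q/t,\nu/t)\in\cX$ when $\epsilon$ is small. Summing the upper bound in (ii) over the possible lengths shows that the critical exponent is at most $t\|(q/t,\nu/t)\|$. The reverse inequality follows from Lemma \ref{limit} and Theorem \ref{realize}(ii), with $O=[0,1]$, with $\lfloor tn\rfloor$ in place of $n$, and with $x'=\lfloor nq\rfloor$.
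\end{proof}

\section{Application: Polymers on Percolation Clusters}\label{s5}

\subsection{Variational Formulas}

\begin{proof}[Proof of Theorem \ref{C}]
Open walks of every length start from each point of $\cC_\infty$, so $\cR\cap\cX_O$ is nonempty by Theorem \ref{B}(ii). Both maxima are attained, by Lemma \ref{upper}.

Fix $\gamma>0$. By Lemma \ref{labels}, every $(q,\nu)\in\cX$ has a neighbourhood on which, almost surely for large $n$, the quantities $T(\pi)/n$ and $\lambda\cdot(\pi_n-x)/n$ are within $\gamma$ of $\langle\tau,\nu\rangle$ and $\lambda\cdot q$. Shrink it if necessary. By Theorem \ref{B}(ii) and upper semicontinuity, for large $n$ it then contains no open walk if $(q,\nu)\notin\cR\cap\cX_O$. Otherwise it contains between $e^{(\|(q,\nu)\|-\gamma)n}$ and $e^{(\|(q,\nu)\|+\gamma)n}$ open walks, and in particular at least one. The neighbourhood of a maximizer gives each lower bound, and a finite cover of $\cX$ gives each upper bound. Let $\gamma\to0$ along a sequence.

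By Theorem \ref{B}(i), minus grid entropy is a proper, convex, lower semicontinuous function on the compact convex set $\cX$. The last formula is the Fenchel--Moreau Theorem for the pairing of measures with continuous $\tau$. Allowing measurable $\tau$ does not increase the supremum, by the first formula.
\end{proof}

\subsection{The Quenched Connective Constant}

\begin{proof}[Proof of Theorem \ref{A}]
(i) Theorem \ref{C} with $\beta=0$ and $\lambda=\vec0$ gives the limit, together with the formula
\begin{equation}\label{kappa}
\log\kappa(p)=\max\{\|(q,\nu)\|:(q,\nu)\in\cX,\ \nu([0,p])=1\}.
\end{equation}

(ii) By Theorem \ref{C}, the inner limit is $\max_{\cR}[\|(q,\nu)\|-\beta\nu((p,1])]$. This holds for all $\beta$ at once, since both sides are 1-Lipschitz in $\beta$. The maximum is at least $\log\kappa(p)\ge0$, so any maximizer has $\nu((p,1])\le\beta^{-1}\log2D$. By Lemma \ref{upper}, limit points of maximizers lie in $\cX_O$, and upper semicontinuity gives the claim.

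(iii) Let $p_c<p'<p$. Given the $p$-open edges, a $p$-open walk of length $n$ is $p'$-open with probability $(p'/p)^n$. Markov's inequality and the Borel--Cantelli Lemma give $\kappa(p')\le(p'/p)\kappa(p)$, as in \cite{Lacoin1}. So $\kappa$ is strictly increasing. If $p_k\downarrow p$, any limit point of maximizers in \eqref{kappa} for $p_k$ has $\nu([0,p])=1$. Upper semicontinuity then gives right-continuity.

For left-continuity we freeze the scale of our construction, and bypass the places where it fails through the cluster of a smaller parameter. Such bypasses are used for the time constant in \cite{GMPT}. Fix $p_0\in(p_c,p)$ and write $[x]_0$ for the closest point of the infinite $p_0$-cluster. Constants may now depend on $p_0$.

By \eqref{kappa} and Lemma \ref{limit}, for $O=[0,p]$ there is an admissible law having a phase $(y,a)$ with $a\ge\log\kappa(p)$. Fix a small $\eta$ and take $q',u$ from Lemma \ref{chain}. Put $w=\lfloor nq'\rfloor$, $h=\lceil\log^3n\rceil$ and
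\[ \Pi^-=\{u\cdot x\le h/2\},\qquad\Pi^+=\{u\cdot x\ge u\cdot w-h/2\}. \]
Let $E(p')$ be the event that there are at least $e^{(a-C\eta)n}$ $p'$-open walks from $[\vec0]_0$ to $[w]_0$ such that:
\begin{itemize}
\item they have a common length within $C\eta n$ of $n$;
\item they stay in $\{-h/2\le u\cdot x\le u\cdot w+h/2\}$;
\item they visit $\Pi^-$ only in their first $C\eta n$ steps, and $\Pi^+$ only in their last $C\eta n$ steps.
\end{itemize}
Glue the links of a single chain as in the proof of Theorem \ref{realize}. Only the first junction can meet $\Pi^-$, and only the last can meet $\Pi^+$. Fixing the length costs a factor $O(n)$. So for a suitable $C$, we have $P(E(p))\to1$ as $n\to\infty$.

For $t\in\bZ$ let $\zeta_t$ be a shortest $p_0$-open path from $[tw/n]_0$ to $[(t+1)w/n]_0$, chosen by a translation-invariant rule. By \eqref{chem}, its length and its distance from $tw/n$ have exponential tails, uniformly in $t$ and $n$. Hence the event
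\[ E'=\{\zeta_t\subseteq\Pi^-\text{ for all }t<0,\ \text{ and }\ \zeta_t\subseteq\Pi^+\text{ for all }t\ge n\} \]
also has probability tending to $1$. Fix a large $n$ with $P(E(p)\cap E')>1-\eta^2$. Almost surely no label equals $p$, so $E(p')$ increases to $E(p)$ as $p'\uparrow p$, up to a null set. Fix $p'\in(p_0,p)$ with $P(E(p')\cap E')>1-\eta^2$.

Call $i\in\bZ$ \emph{good} if the translate of $E(p')\cap E'$ by $iw$ occurs. For $0\le i<k$, travel from $[iw]_0$ to $[(i+1)w]_0$ along one of the walks above if $i$ is good, and along $\zeta_{in},\dots,\zeta_{(i+1)n-1}$ if it is not. By the Ergodic Theorem and the Cauchy--Schwarz inequality, almost surely for large $k$, at most $\eta^2k$ indices are bad and their paths have total length at most $C\eta nk$.

If $i$ is good, everything travelled before it lies in $iw+\Pi^-$, and everything travelled after it lies in $iw+\Pi^+$. These half-spaces are disjoint. So Lemma \ref{glue} applies, with heads and tails of $\lceil C\eta n\rceil+1$ steps. Its binomial factor is at most $(Cn)^k$, which is at most $e^{\eta nk}$ because $n$ is large. After enlarging $C$, we get at least $e^{(a-C\eta)nk}$ $p'$-open walks from $[\vec0]_0$ of length at most $(1+C\eta)nk$. Letting $k\to\infty$ and using (i) at $p'$,
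\[ (1+C\eta)\log\kappa(p')\ge\log\kappa(p)-C\eta. \]
Since $\eta$ is arbitrary and $\kappa$ is increasing, $\kappa$ is left-continuous at $p$.
\end{proof}

\section{Open Questions}

Our argument passes through the Ergodic Theorem, so it gives no rate of convergence in Theorem \ref{A}. It also uses supercriticality to join the links. The right side of \eqref{kappa} still makes sense at $p=p_c$, where it equals $\lim_{p\downarrow p_c}\log\kappa(p)$. Does it count the walks on the incipient infinite cluster?

We have proved that grid entropy is concave, but not that it is strictly concave, which is asked for directed paths in \cite{Gatea}. For self-avoiding walks, strict concavity would make the maximizer in the first formula of Theorem \ref{C} unique. The empirical measure of the polymer would then converge, and by symmetry the walk on the cluster would be sub-ballistic. The recent work on planar limit shapes \cite{OpenAI,JRS} suggests $D=2$ as the place to start.

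Finally, we do not know whether $\kappa(p)<p\,\kappa(1)$ for all $p\in(p_c,1)$ when $D=3$.

\end{document}
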